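\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\val}{\mathsf{value}}
\newcommand{\clip}{\operatorname{clip}}

\title{The Hylland--Zeckhauser Scheme:\\ A Tight Exponent for Three Values, and Hardness Without Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a polylogarithmic factor, how accurately Hylland--Zeckhauser equilibria can be computed when utilities lie in $\{0,a,1\}$ and $a$ is small. Error $O(a^{3/2})$ is achievable in polynomial time, while error $a^{3/2}/\mathrm{polylog}(1/a)$ is PPAD-hard. We also show that the hardness of the scheme does not depend on its prices: for some constant $\eps>0$, it is PPAD-hard to find any allocation that is envy-free and Pareto efficient up to an additive $\eps$.
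\end{abstract}

\section{Introduction}

A one-sided matching market asks for a lottery that assigns $n$ goods to $n$ agents with cardinal utilities. Hylland and Zeckhauser \cite{hz} proposed to give each agent one artificial dollar and to sell probability shares of the goods at market-clearing prices. The resulting \emph{HZ equilibria} are attractive because they combine envy-freeness with efficiency.

If every agent has two utility values, an equilibrium can be found in polynomial time \cite{vy}. Chen, Chen, Peng and Yannakakis \cite{ccpy} proved that with four values, finding an $n^{-c}$-approximate equilibrium is PPAD-complete. Their theorem has since been strengthened twice. Braverman, Liu, Xue and Zhou \cite{blxz} obtained hardness for some constant error under the PCP-for-PPAD conjecture, which is proved in the recent preprint \cite{pcp}. Panageas, Shein, Taherijam and Vazirani \cite{pstv} showed, under the same conjecture, that for each $a\in(0,1)$ some constant error $\eps_0(a)$ is hard even with utilities in $\{0,a,1\}$.

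These results leave open where the problem changes from easy to hard. For utilities in $\{0,a,1\}$, rounding $a$ down to $0$ and solving the two-valued market gives error $a$, and we know of no earlier algorithm with error $o(a)$. We show that the correct exponent is $3/2$.

\begin{theorem}[Main]\label{thm:main}
There are absolute constants $C$ and $a_0>0$ such that the following hold for HZ markets with utilities in $\{0,a,1\}$.
\begin{enumerate}
\item For every rational $a\in(0,1)$, a $Ca^{3/2}$-approximate equilibrium can be computed in time polynomial in the input length and $1/a$. No agent exceeds her budget.
\item For every rational $0<a\le a_0$, finding an $\eps$-approximate equilibrium is PPAD-complete when
$\eps=a^{3/2}/\lceil\log_2(1/a)\rceil^{9}$.
\item For every constant $\delta>0$, finding an $a^{3/2+\delta}$-approximate equilibrium is PPAD-complete when $1/a$ is an integer given in unary with the market.
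\end{enumerate}
\end{theorem}

Our second result removes the prices from the problem. Write $u_i(x_i)$ for the utility of agent $i$ in an allocation $x$, with utilities in $[0,1]$. Call $x$ \emph{$\eps$-envy-free} if $u_i(x_i)\ge u_i(x_k)-\eps$ for all agents $i,k$. Call it \emph{$\eps$-efficient} if no allocation $y$ has $u_i(y_i)>u_i(x_i)+\eps$ for \emph{every} $i$.

\begin{theorem}\label{thm:free}
There is a constant $\eps>0$ such that finding an allocation that is $\eps$-envy-free and $\eps$-efficient is PPAD-complete, even when each agent has at most four utility values.
\end{theorem}

Every $(\eps/2)$-approximate HZ equilibrium has both properties (Lemma~\ref{lem:implies}). So Theorem~\ref{thm:free} implies the hardness of constant-error HZ equilibria, and it applies to every other mechanism with these two guarantees.

Part 2 of Theorem~\ref{thm:main} and Theorem~\ref{thm:free} use the PCP theorem of \cite{pcp}. Parts 1 and 3 do not, so the optimality of the exponent $3/2$ does not rest on that preprint.

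\subsection{Proof Overview}

Consider an agent with utility $1$ for a good of price $p$ and utility $a$ for a good of price $q$. She can play two roles. If she splits her money while leaving part of her bundle worthless, she forces $q=ap$. If $q<\min(1,ap)$ and $p$ is large, she holds almost a unit of the cheap good and spends about $1-q$ on the expensive one. The first role moves a signal between prices that differ by a factor $a$. The second inverts it, but sends it to a price above $q/a$.

\medskip\noindent\textbf{Hardness.}
A feedback loop has to return to the price it started from. The direct route is $1\to a^{-2}\to a^{-1}\to 1$, as in \cite{pstv}. It cannot tolerate error above $a^2$, because that is all the utility a dollar buys at price $a^{-2}$. We use the route
\[
1\ \longrightarrow\ a^{-3/2}\ \longrightarrow\ a^{-1/2}\ \longrightarrow\ a^{1/2}\ \longrightarrow\ a^{-1}\ \longrightarrow\ 1 .
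\]
Passing through price $\sqrt a$ shrinks the signal by a factor $\sqrt a$. We restore it with $O(\log(1/a))$ amplifiers working at slowly increasing prices between $3/4$ and $7/8$. Both the highest price and the weakest signal tolerate error about $a^{3/2}$.

\medskip\noindent\textbf{The algorithm.}
At error $O(a^{3/2})$, prices above $a^{-3/2}$ are irrelevant. Prices below $\sqrt a$ affect the rest of the market only by a factor $1\pm O(\sqrt a)$. Truncating at these two levels breaks every loop, and a single ascending auction solves what remains. Two linear programs then repair the truncation.

\medskip\noindent\textbf{Removing prices.}
Approximate efficiency yields supporting prices with unequal budgets. We join every type of agent to a common hub by a path of intermediate types. Envy-freeness makes the budgets nearly constant along most paths.

\subsection{Related Work}

Approximate HZ equilibria lie in PPAD \cite{vy}. Liu, Tao and Yan \cite{lty} proved that exact equilibria are FIXP-complete, and gave a polynomial-time algorithm with error $0.0755211+\delta$ for general utilities.

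Our reduction follows \cite{ccpy} in storing variables in prices. The two roles of a three-valued agent appear in \cite{pstv}. Charging failed gates to money spent on worthless goods is the approach of \cite{blxz,dfhm26,pstv}. The detour through price $\sqrt a$ and the amplifiers are new. Our auction freezes tight sets as in \cite{dpsv,vy}.

Tr\"obst and Vazirani \cite{tv} proved that finding an exactly envy-free and Pareto-optimal allocation is PPAD-hard. We borrow from them the intermediate agents and the scarce good that prevents satiation; our analysis loses only constant factors. On the positive side, Nash bargaining is efficient and envy-free within a factor $2$ \cite{tv}, and Garg, Tao and V\'egh \cite{gtv} compute envy-free allocations that are efficient within a constant factor. Since utilities are at most $1$, Theorem~\ref{thm:free} shows that neither factor can be brought arbitrarily close to $1$ in polynomial time, unless PPAD is easy.

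\section{Preliminaries}

We write $x=y\pm e$ for $|x-y|\le e$, and put $x_+=\max(x,0)$ and $\clip(x)=\min(1,x_+)$.

\subsection{The Hylland--Zeckhauser Scheme}

There are $n$ agents, $n$ goods and utilities $u_{ij}\in[0,1]$. A \emph{bundle} is a probability vector over the goods. An \emph{allocation} gives each agent a bundle and uses exactly one unit of each good. Prices $p\ge0$ are \emph{normalized} if $\min_jp_j=0$. Let $\val_p(i)$ be the largest utility of a bundle of cost at most $1$ to agent $i$. By duality it is the minimum of $\alpha+\mu$ over $\alpha,\mu\ge0$ with $\alpha p_j+\mu\ge u_{ij}$ for all $j$.

\begin{definition}[\cite{vy,ccpy}]
Agent $i$ is \emph{$\eps$-optimal} if $p\cdot x_i\le1+\eps$ and $u_i(x_i)\ge\val_p(i)-\eps$. An \emph{$\eps$-approximate equilibrium} is an allocation with normalized prices at which every agent is $\eps$-optimal.
\end{definition}

\begin{lemma}\label{lem:implies}
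An $\eps$-approximate equilibrium is $2\eps$-envy-free and $2\eps$-efficient.
\end{lemma}
\begin{proof}
A bundle of cost at most $1+\eps$ becomes affordable when mixed with a free good. Its utility to $i$ is therefore at most $(1+\eps)\val_p(i)\le u_i(x_i)+2\eps$. This bounds envy. An allocation improving everyone by more than $2\eps$ would cost more than $n(1+\eps)\ge\sum_jp_j$, which is impossible.
\end{proof}

All membership claims in our theorems thus follow from \cite{vy}.

We describe markets by \emph{types} of agents with masses $m_i$ and goods with supplies $s_j$. After multiplying by a common denominator, these become numbers of copies. Given an $\eps$-approximate equilibrium of the market of copies, price each good at its cheapest copy and average the bundles within each type. Costs do not increase and $\val_p$ is unchanged. So every type is $\eps$-optimal, and $\sum_im_ix_{ij}=s_j$ for all $j$.

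\subsection{Pure Circuits and Threshold Networks}

A \textsc{Pure-Circuit} instance asks for values in $\{0,1,\bot\}$ at its nodes. Each node is the output of exactly one gate and an input of exactly one gate. A NAND gate must output $0$ if both inputs are $1$, and $1$ if some input is $0$. A PURIFY gate has one input and two outputs. At least one output must lie in $\{0,1\}$, and an input in $\{0,1\}$ must be copied to both.

\begin{theorem}\label{thm:pcp}
Satisfying all gates is PPAD-hard \cite{dfhm24}. There is a constant $\gamma>0$ such that satisfying a $1-\gamma$ fraction of the gates is PPAD-hard (\cite{pcp}, in the equivalent form of \cite[Theorem 2.2]{dfhm26}).
\end{theorem}

A \emph{threshold network} has $N$ nodes of out-degree at most $2$. Node $v$ has a set $N_v$ of one or two inputs and a threshold $\theta_v\in(0,2)$. Given $\xi\in\mathbb R^N$, put
\[
z_v=20\Big(\theta_v-\sum_{u\in N_v}\xi_u\Big),
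\]
and call $v$ \emph{correct} if $\xi_v=\clip(z_v)\pm0.01$. The following encoding is of the kind used in \cite{dfhm24}.

\begin{lemma}\label{lem:network}
A circuit with $g$ gates can be converted to a network with $N\le4g$ nodes, so that any $\xi$ with $b$ incorrect nodes yields an assignment violating at most $2b$ gates.
\end{lemma}
\begin{proof}
Read $\xi_v\le0.01$ as $0$, read $\xi_v\ge0.99$ as $1$, and read anything else as $\bot$. A NAND gate is one node of threshold $3/2$. For PURIFY, feed the input $u$ to two nodes of thresholds $1/3$ and $2/3$, and follow each by an output node of threshold $1/2$.

Suppose the nodes and inputs of a gate are all correct. Then NAND is clearly satisfied. For PURIFY, the first output is $1$ if $\xi_u\ge1/3$, the second is $0$ if $\xi_u\le0.6$, and both copy an input in $\{0,1\}$. Each incorrect node affects at most two gates.
\end{proof}

\section{PPAD-hardness}\label{sec:hard}

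Let $a$ be small and rational, and let $k$ be an integer with $\log_2(1/a)\le k\le a^{-1/20}$. Fix a rational $\eta\in[\sqrt a,2\sqrt a]$, and set
\[
\eps=\frac{a^{3/2}}{k^9},\qquad \sigma=\frac1{k^3},\qquad B=\frac{k^4}{\eta},\qquad P=\frac{\eta}{a^2}.
\]
Asymptotic notation in this section refers to $a\to0$ and is uniform in $k$ and in the network. We often use
\begin{equation}\label{eq:sizes}
\eps P=O(k^{-9}),\qquad B\eps/a=O(k^{-5}),\qquad Ba=o(\sigma),\qquad \eta=o(\sigma).
\end{equation}

\subsection{Basic Facts}

\begin{lemma}\label{lem:agent}
Let an $\eps$-optimal agent have utility $1$ for a good $H$ of price $p$, utility $a$ for a good $L$ of price $q$, and utility $0$ for all other goods. If $p\le2$, she holds more than $1/3$ of $H$. If $p>2$, then:
\begin{enumerate}
\item[(a)] she spends at least $1-4\eps p$ on $H$ and $L$, and at most $4\eps p$ on other goods;
\item[(b)] if $q>ap$, she holds at most $2\eps p/(q-ap)$ of $L$;
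\item[(c)] if $q\le1$ and $q<ap$, she holds at most $2\eps p/(ap-q)$ of the other goods;
\item[(d)] if $1\le q<ap$, she spends at most $2\eps pq/(ap-q)$ on $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p\le2$, her optimal value is at least $1/2$, so she holds at least $1/2-a-\eps$ of $H$. For $p>2$, an optimal dual solution $(\alpha,\mu)$ is
\[
\Big(\frac1p,0\Big)\ \text{ if }q\ge ap,\qquad
\Big(\frac aq,0\Big)\ \text{ if }1\le q<ap,\qquad
\Big(\frac{1-a}{p-q},\frac{ap-q}{p-q}\Big)\ \text{ otherwise}.
\]
In every case $1/(2p)\le\alpha\le1$. If her bundle $x$ costs $c$, then
\[
\sum_jx_j(\alpha p_j+\mu-u_j)+\alpha(1+\eps-c)=\alpha(1+\eps)+\mu-u(x)\le2\eps .
\]
All terms on the left are nonnegative, and each claim follows by keeping the relevant ones.
\end{proof}

\subsection{The Construction}

Let $Q_0=\eta$ and $Q_t=3/4+t/(8k)$ for $1\le t\le k$. These are the nominal prices of the amplifiers. Define their gains by
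\[
g_t=\frac{Q_{t+1}}{1-Q_t},\qquad \Gamma_t=g_0g_1\cdots g_{t-1},\qquad \Gamma_0=1 .
\]
Then $g_0\in[3/4,1]$ and $g_t\in[3,7]$ for $t\ge1$. Let $r$ be the least even number such that $\beta:=\Gamma_r\eta\sigma\ge k^{-2}$. Since $2^k\ge 1/a\ge k/\eta$, we have $r\le k$. Also $\beta\le49k^{-2}$. Put $w=20\sigma/\beta=\Theta(1/k)$. Put $\phi_0=\phi_r=1$, and $\phi_t=\sigma$ for $0<t<r$.

Given a threshold network, we build a market $M$ with one \emph{gadget} per node $v$. We add a superscript for the node only when needed.

\subsection*{Step 1: Creating Goods}
The gadget has goods $T,K_0,\dots,K_r,L_0,\dots,L_r$. For $0\le t<r$, the supplies are
\[
s(T)=\frac VP,\quad s(K_0)=\frac a\eta,\quad s(K_{t+1})=\frac{aB}{g_t},\quad s(L_t)=B+\frac{\phi_t}2,\quad s(L_r)=\frac12,
\]
where $V=w|N_v|(1-Q_r)+\sigma(1-20\theta_v)=\Theta(1/k)$.

\subsection*{Step 2: Creating Agents}
The gadget has the following types. Unlisted utilities are $0$.
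\begin{center}
\begin{tabular}{l|c|c|c}
type & mass & utility $1$ & utility $a$\\\hline
$E_{uv}$, for $u\in N_v$ & $w$ & $T$ & $L_r^u$\\
$S$ & $\sigma$ & $T$ & $K_0$\\
$F_t$, for $0\le t\le r$ & $\phi_t$ & $K_t$ & $L_t$\\
$A_t$, for $0\le t<r$ & $B$ & $K_{t+1}$ & $L_t$
\end{tabular}
\end{center}

\subsection*{Step 3: Adding a Dummy Good}
Round all masses and supplies down to multiples of $1/\lceil a^{-5}\rceil$. The relative changes are $O(a^3)$ and are absorbed by the error terms below. In each gadget the mass of agents exceeds the supply of goods by at least $1-o(1)$. Add a good of utility $0$ to everyone to make up the difference. The market of copies has $N\cdot\mathrm{poly}(1/a)$ agents.

\subsection{Proof of Correctness}

Within a gadget, let $q_t$ be the price of $L_t$, let $\pi_t$ be $a$ times the price of $K_t$, and let $\rho P$ be the price of $T$. We decode
\[
\xi_v=(q_r^v-Q_r)/\beta .
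\]

Section~\ref{sec:free} needs a slightly weaker solution concept. A \emph{relaxed equilibrium} is an allocation with normalized prices in a market that contains $M$. This market may have additional goods, worthless to the types of $M$, and additional \emph{outside} agents. Some gadgets may be declared \emph{exempt}. All types in the other gadgets must be $\eps$-optimal. The outside agents and the agents of exempt gadgets must have total mass at most $\eps N$ and total spending at most $\eps N$.

\begin{proposition}\label{prop:main}
In a relaxed equilibrium, $\xi$ has $O(N/\sqrt k)$ incorrect nodes.
\end{proposition}

A purchase is \emph{stray} if the buyer is outside, is in an exempt gadget, or has utility $0$ for the good. Let $J_v$ be the stray money spent on the goods of gadget $v$. Let $W_v$ be the stray quantity of $L_0^v$ if $q_0^v\ge\eta/2$, and let $W_v=0$ otherwise. A gadget is \emph{clean} if it is not exempt, $J_v\le k^{-7/2}$ and $W_v\le k^{-1/2}$. Finally, let $f_v\in[0,\sigma(1+\eps)]$ be the total money that type $S$ of a non-exempt gadget spends on $K_0$.

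\begin{lemma}\label{lem:clean}
All but $O(N/\sqrt k)$ gadgets are clean.
\end{lemma}
\begin{lemma}\label{lem:amp}
In a clean gadget, $\pi_0=\eta(1+f_v\pm o(\sigma))$ and $\xi_v=f_v/\sigma\pm o(1)$.
\end{lemma}
\begin{lemma}\label{lem:edge}
If the gadgets of $v$ and of its inputs are clean, then $f_v/\sigma=\clip(z_v)\pm o(1)$.
\end{lemma}

Degrees are bounded, so these three lemmas give Proposition~\ref{prop:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts 2 and 3]
An $\eps$-approximate equilibrium of $M$ is a relaxed equilibrium. For part 2, take $k=\lceil\log_2(1/a)\rceil$. If $a$ is small enough, at most $\gamma N/8$ nodes are incorrect. Now apply Lemma~\ref{lem:network} and Theorem~\ref{thm:pcp}.

For part 3, take $k=N^3$ and $a=k^{-c}$ with $c=\lceil\max(20,9/\delta)\rceil$. Then $a^{3/2+\delta}\le\eps$ and $M$ has polynomial size. For large $N$ no node is incorrect, so all gates are satisfied.
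\end{proof}

\subsection{Analysis of Stray Purchases}

In a non-exempt gadget, the supplies of $T$, $K_0$ and $K_{t+1}$ are less than a third of the masses of $S$, $F_0$ and $A_t$, respectively. By Lemma~\ref{lem:agent} these goods cost more than $2$, so (a)--(d) apply to every type of the gadget. Each good is paid for by stray money and by the types that value it. Hence
\begin{equation}\label{eq:apriori}
\rho=O(1+J_v/V),\qquad \pi_0=O(\eta(1+J_v)),\qquad \pi_t=O(1+J_v).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:clean}]
Every gadget has mass at least $1$, so at most $\eps N$ are exempt. By (a), \eqref{eq:apriori} and \eqref{eq:sizes}, the stray spending of the agents of a non-exempt gadget $v$ is
\[
O\big(\eps P(V+J_v)+kB\eps(1+J_v)/a\big)=O(k^{-4})(1+J_v).
\]
Summing over $v$ gives $\sum_vJ_v\le O(k^{-4})(N+\sum_vJ_v)+\eps N$. Thus $\sum_vJ_v=O(N/k^4)$.

Next we show that the agents of a non-exempt gadget $v$ hold a stray quantity $O(1/k+J_v)$ of goods priced at least $\eta/2$. Types $S$ and $E_{uv}$ have total mass $O(1/k)$. The types $F_t$ have total mass at most $3$, so by (a) they contribute $O(\eps(1+J_v)/(a\eta))=O(k^{-9})(1+J_v)$. For $A_t$ there are two cases.

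Suppose $q_t\le1/4$. By (a), the revenue of $K_{t+1}$ satisfies $\pi_{t+1}B/g_t\ge B(3/4-4\eps\pi_{t+1}/a)$, so $\pi_{t+1}\ge1/2$. By (c), $A_t$ contributes $O(B\eps/a)$. The sum over all such $t$ is $O(k^{-4})$.

Suppose $q_t>1/4$. Let $x$ and $x'$ be the amounts of $L_t$ in the bundles of $A_t$ and $F_t$, and let $J$ be the stray money on $L_t$. Since $L_t$ is sold out, the contribution of $A_t$ is at most
\[
B(1-x)\le\phi_t(x'-1/2)+4J .
\]
The terms $4J$ sum to at most $4J_v$, and the $\phi_t$ with $0<t<r$ sum to at most $k^{-2}$. For $t=0$, the term $\phi_0(x'-1/2)$ is at most $J_v$ if $J_v>1$. If $J_v\le1$, then $\pi_0=O(\eta)$, so (b) gives $x'=o(1)$ and the term is negative.

Therefore $\sum_vW_v=O(N/k)$. Markov's inequality for $J_v$ and $W_v$ completes the proof.
\end{proof}

\subsection{Analysis of the Amplifiers}

\begin{proof}[Proof of Lemma~\ref{lem:amp}]
Write $f=f_v$. By \eqref{eq:apriori}, $\pi_0=O(\eta)$. Type $F_0$ spends $O(\eta)$ on $L_0$: this is clear if $q_0\le2\pi_0$, and otherwise it follows from (b). By (a) it spends $1\pm O(\eta)$ on $K_0$. The revenue of $K_0$ is therefore $\pi_0/\eta=1+f\pm o(\sigma)$, which is the first claim.

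Define $e_t$ by
\[
\pi_t=Q_t+(-1)^t\Gamma_t(\eta f+e_t),
\]
so that $e_0=o(\eta\sigma)$. Assume inductively that $|e_t|\le\eta\sigma/2$. Then $\pi_t=Q_t\pm O(k^{-2})$. We proceed in four steps, of which the second and fourth apply only when $t<r$.

\emph{(i) $q_t\le\pi_t+1/B$.} Otherwise (b) shows that $F_t$ holds only $\phi_t\cdot O(B\eps/a)=o(\phi_t)$ of $L_t$. The stray quantity of $L_t$ is also $o(\phi_t)$: it is $W_v$ for $t=0$, and at most $2J_v$ for $t\ge1$. If $t<r$, type $A_t$ holds at most $B$. If $t=r$, the outgoing types $E_{vv'}$ hold at most $2w=o(1)$. In both cases $L_t$ is not sold out, a contradiction.

\emph{(ii) $A_t$ holds $B-o(\sigma)$ of $L_t$.} By (a) and (i),
\[
\pi_{t+1}\ge g_t\big(1-q_t-O(\eps/a)\big)\ge Q_{t+1}-O(k^{-2})\ge q_t+1/(9k).
\]
So by (c), $A_t$ holds $O(Bk\eps/a)=o(\sigma)$ of worthless goods. Its budget limits it to $O(Ba)=o(\sigma)$ of $K_{t+1}$.

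\emph{(iii) $q_t\ge\pi_t-1/B$.} Otherwise, by (c), the bundle of $F_t$ contains $O(B\eps/a)$ of worthless goods. It contains $O(a/\pi_t)=o(1)$ of $K_t$. So $F_t$ holds $(1-o(1))\phi_t$ of $L_t$. Together with (ii) when $t<r$, this exceeds the supply.

\emph{(iv) $\pi_{t+1}=g_t(1-q_t)\pm O(1/B)$.} By (a) and (ii), $A_t$ spends $B(1-q_t)\pm o(1)$ on $K_{t+1}$. All other buyers together spend $O(1)$ on it. Its revenue is $\pi_{t+1}B/g_t$.

Since $g_t(1-Q_t)=Q_{t+1}$, these steps give $e_{t+1}=e_t\pm O(1/(B\Gamma_{t+1}))$. Now $\sum_t1/\Gamma_t=O(1)$ and $1/B=\eta\sigma/k$. So every $e_t$ is $o(\eta\sigma)$, and the induction continues. As $r$ is even, $q_r=Q_r+\beta(f/\sigma\pm o(1))$.
\end{proof}

\subsection{Analysis of the Edges}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
By \eqref{eq:apriori}, $\rho=O(1)$. For $u\in N_v$, Lemma~\ref{lem:amp} gives $q_r^u=Q_r\pm O(k^{-2})$. By (a), type $E_{uv}$ spends at least $w/9$ on $T$, so $\rho=\Theta(1)$. By (c) and its budget, its bundle contains $1-O(\eta)$ of $L_r^u$. By (a) again, it spends $w(1-Q_r-\beta\xi_u)\pm o(\sigma)$ on $T$. Type $S$ spends $\sigma-f_v\pm o(\sigma)$ on $T$. Adding these amounts and using $w\beta=20\sigma$, we get
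\begin{equation}\label{eq:top}
(\rho-1)V=\sigma z_v-f_v\pm o(\sigma).
\end{equation}
Type $S$ faces the prices $p=\rho P$ and $q=aP(1+f_v\pm o(\sigma))>1$.

If $\rho\ge1+2\sigma$, then $ap-q\ge aP\sigma/2$. By (d), $S$ spends only a fraction $O(\eps P/\sigma)=o(1)$ of its money on $T$. So $f_v/\sigma=1\pm o(1)$, and \eqref{eq:top} gives $z_v\ge1-o(1)$.

If $\rho\le1-\sigma$, then $q-ap\ge aP\sigma/2$. By (b), $f_v=o(\sigma)$, and \eqref{eq:top} gives $z_v\le o(1)$.

Otherwise $(\rho-1)V=o(\sigma)$, so $z_v=f_v/\sigma\pm o(1)$. Since $0\le f_v/\sigma\le1+\eps$, the lemma holds in all three cases.
\end{proof}

\section{A Matching Algorithm}

We prove part 1 of Theorem~\ref{thm:main}. We may assume that $a$ is small, since any allocation with zero prices has error at most $1$. Fix a rational $\eta\in[\sqrt a,2\sqrt a]$ and put
\[
R=\frac{\eta}{a(1-\eta)},\qquad \kappa=1-2\eta,\qquad \lambda=1-4\eta .
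\]
Note that $a\le\eta^2$, $1/R\le\eta$ and $aR\le2\eta$. Let $H_i$ and $L_i$ be the sets of goods of utility $1$ and $a$ to agent $i$.

\subsection{Basic Facts}

\begin{lemma}\label{lem:val}
Suppose all goods in $H_i$ cost at least $p>0$ and all goods in $L_i$ cost at least $q\ge0$. Let $h=\min(1,1/p)$. Then the optimal value of $i$ is at most $h+(1-h)(a-q/p)_++a^2$. It is also at most $\max(1/p,a/q)$.
\end{lemma}
\begin{proof}
The second bound is clear. So is the first when $p\le1$ or $q\ge ap$. Otherwise use the dual solution $\mu=(a-q/p)/(1-q/p)$, $\alpha=(1-\mu)/p$. Its value is $h+(1-h)\mu$, and $\mu\le a-q/p+a^2$.
\end{proof}

\begin{lemma}\label{lem:hall}
Given goods of unit supply and buyers with demands and sets of options, one can compute a set $X$ of goods with two properties.
\begin{enumerate}
\item The buyers with an option in $X$ can all be fully served from $X$.
\item For each set $Y$ of goods disjoint from $X$, the buyers with an option in $Y$ and none in $X$ have total demand at least $|Y|$.
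\end{enumerate}
\end{lemma}
\begin{proof}
Using a minimum cut, choose $X$ to maximize $|X|$ minus the demand of the buyers with an option in $X$. Comparison with subsets of $X$ gives Hall's condition for property 1. Comparison with $X\cup Y$ gives property 2.
\end{proof}

\subsection{The Algorithm}

\subsection*{Step 1: Classifying Goods and Agents}
Apply Lemma~\ref{lem:hall} to all goods, with options $H_i$ and demands $1/R$. Call the resulting set $X$. Agent $i$ is \emph{rich} if $H_i\cap X\ne\emptyset$, and \emph{poor} otherwise.

Apply the lemma again, now to the goods of $X$. Rich agents have options $H_i\cap X$ and demand $1$. Poor agents have options $L_i\cap X$ and demand $\kappa$. Call the resulting set $Z\subseteq X$. Agent $i$ is \emph{satiated} if $H_i\cap Z\neq\emptyset$.

\subsection*{Step 2: An Ascending Auction Outside $Z$}
A clock $t$ runs from $\eta$ to $R$. An unsold good $j\notin Z$ has price $\omega_jt$, where $\omega_j=1$ for $j\in X$ and $\omega_j=1/a$ for $j\notin X$. The buyers are as follows.
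\begin{itemize}
\item Each rich, unsatiated agent has one buyer, with options $H_i\cap X$ and money $\min(1,t)$.
\item Each poor agent with $L_i\cap Z=\emptyset$ has a \emph{side} buyer, with options $H_i\cup(L_i\cap X)$ and money $\min(1,\kappa t)$. This amount stops changing when the side buyer leaves.
\item Each poor agent has a \emph{main} buyer with options $H_i$. Its money is $1$ minus the money of her side buyer, if she has one.
\end{itemize}
We maintain the following invariant.
\begin{quote}
$(*)$ For every set $Y$ of unsold goods, the remaining buyers with an option in $Y$ have total money at least $t\sum_{j\in Y}\omega_j$.
\end{quote}
It holds at $t=\eta$ by the two uses of property 2. Indeed, main buyers supply at least $(1-\eta)R|Y\setminus X|=\eta|Y\setminus X|/a$, and the other buyers supply at least $\eta|Y\cap X|$.

Raise $t$ until $(*)$ is tight for some nonempty $Y$. By Hall's theorem, $Y$ can be sold out to the buyers with an option in $Y$, and this uses all their money. Make this sale and remove $Y$ and these buyers. Subtracting the equality for $Y$ from the inequalities for its supersets shows that $(*)$ still holds. Then continue.

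If the clock reaches $R$, the remaining rich buyers still have all their options. By property 1 they can each receive $1/R$ units, which uses all their money. By $(*)$, this flow can be augmented until all remaining goods are sold, without reducing anyone's spending. All remaining buyers then leave.

Money is piecewise linear in $t$ with at most two breakpoints. So each of the at most $n$ sales is found by linear programming and minimum cuts. Each sale multiplies the common denominator by a number of polynomial length, so the auction takes polynomial time.

Let $\tau_j$ be the time at which $j$ is sold. Define \emph{reference prices}
\[
\hat p_j=\tau_j\quad(j\in X\setminus Z),\qquad \hat p_j=\max(R,\tau_j/a)\quad(j\notin X).
\]
These exceed the auction prices by a factor of at most $1/(1-\eta)$. For an unsatiated agent $i$, let $\hat P_i=\min_{j\in H_i}\hat p_j$, with $\hat P_i=R/a$ if $H_i=\emptyset$. Rich agents have $\hat P_i\le R$, and poor agents have $\hat P_i\ge R$.

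Let $\hat y_i$ be the quantity of $H_i$ that she bought. A buyer leaves as soon as one of its options is sold. So all of this quantity has reference price $\hat P_i$.

If $i$ has a side buyer, let $q_i$ be the time it left and let $z_i\le\kappa$ be the quantity of $L_i$ it bought. She keeps these goods.

\subsection*{Step 3: Pricing $Z$}
Solve a maximum-weight fractional assignment problem on $Z$. A satiated agent has options $H_i\cap Z$, capacity $1$ and weight $1$. Any other agent with $L_i\cap Z\ne\emptyset$ has options $L_i\cap Z$, weight $a\hat P_i$ and capacity
\[
c_i=\big(\kappa-1/(\lambda\hat P_i)\big)_+ .
\]
Agents of weight above $aR$ are satiated or poor, so by property 1 they can all be filled to capacity. The optimum does fill them. Otherwise an alternating path would let one of them gain at the expense of a lighter agent or an unsold good.

The final prices on $Z$ are the optimal dual prices, truncated at $aR$. By complementary slackness, agents hold only their cheapest options, and goods that are not sold out have price $0$. For an unsatiated participant $i$, let $q_i\le aR$ be the lowest price in $L_i\cap Z$ and let $z_i$ be her quantity. Then
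\begin{equation}\label{eq:cs}
z_i>0\ \Rightarrow\ q_i\le a\hat P_i,\qquad\qquad q_i<a\hat P_i\ \Rightarrow\ z_i=c_i .
\end{equation}
For a rich, unsatiated agent with $L_i\cap Z=\emptyset$, set $q_i=\eta$ and $z_i=0$. Every unsatiated agent now has a pair $(q_i,z_i)$.

\subsection*{Step 4: Repricing Outside $Z$}
Give each unsatiated agent the budget $b_i=1-q_iz_i$ if she is rich, and $b_i=\min(1-q_iz_i,\hat P_i\hat y_i)$ if she is poor. We claim that
\begin{equation}\label{eq:sandwich}
\min\Big(1,\frac{b_i}{\hat P_i}\Big)\le\hat y_i\le\min\Big(1,\frac{b_i}{(1-3\eta)\hat P_i}\Big).
\end{equation}
A rich agent has $\hat y_i=\min(1,1/\hat P_i)$ and $q_iz_i\le2\eta$. A poor agent with a side buyer has $\hat P_i\hat y_i\le(1-q_iz_i)/(1-\eta)$. Any other poor agent has $\hat P_i\hat y_i\le1/(1-\eta)$ and $q_iz_i\le2\eta$. Each case gives \eqref{eq:sandwich}.

Let $s_j$ be the quantity of $j\notin Z$ that the auction sold to agents who value it at $1$. We take these quantities back and sell them again.

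\begin{lemma}\label{lem:reprice}
One can compute prices $p_j\in[\lambda\hat p_j,\hat p_j]$ for $j\notin Z$, and a sale of exactly the quantities $s_j$, with the following property. Each unsatiated agent with $H_i\ne\emptyset$ receives $y_i$ units of her cheapest goods in $H_i$, at price $P_i$, where
\begin{equation}\label{eq:y}
\min\big(1,(1-\eta^3)b_i/P_i\big)\le y_i\le\min(1,b_i/P_i).
\end{equation}
\end{lemma}
\begin{proof}
Cover a neighborhood of $[\lambda\hat P_i,\hat P_i]$ by $O(\eta^{-2})$ consecutive intervals $[t',t]$ with $t'\ge(1-\eta^3)t$. Let $G_i$ be the concave piecewise linear function with slope $\min(1,b_i/t)$ on $[t',t]$. Every supergradient $y_i$ of $G_i$ at a point $P_i\in[\lambda\hat P_i,\hat P_i]$ satisfies \eqref{eq:y}. Minimize
\[
\sum_js_jp_j-\sum_iG_i\Big(\min_{j\in H_i}p_j\Big)
\]
subject to $\lambda\hat p\le p\le\hat p$. This is a linear program. Its optimality conditions give purchases of the required form, except that $j$ might be oversold if $p_j=\hat p_j$ or undersold if $p_j=\lambda\hat p_j$. We exclude both.

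Let $Y=\{j:p_j=\hat p_j\}$. An agent who now buys from $Y$ has $P_i=\hat P_i$, so all of her former quantity $\hat y_i$ lay in $Y$. By \eqref{eq:sandwich}, $y_i\le\hat y_i$. Thus $Y$ is not oversold in total. No good of $Y$ is undersold, so each clears exactly.

Let $Y'=\{j:p_j=\lambda\hat p_j\}$. An agent whose former quantity met $Y'$ has $P_i=\lambda\hat P_i$, so she now buys only from $Y'$. Since $(1-\eta^3)(1-3\eta)\ge\lambda$, \eqref{eq:sandwich} gives $y_i\ge\hat y_i$. Thus $Y'$ is not undersold in total. No good of $Y'$ is oversold, so each clears exactly.
\end{proof}

If $H_i=\emptyset$, set $y_i=0$ and $P_i=\hat P_i$. Finally, complete all bundles with the unsold goods of $Z$.

\subsection{Proof of Correctness}

\textbf{Feasibility.} If $z_i>0$, then $y_i+z_i<1$. For a participant of Step 3 this follows from the choice of $c_i$. For an agent with a side buyer it follows from $y_i\le1/(\lambda R)<2\eta$. So no agent holds more than one unit, and the completion gives an allocation.

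If the completion uses any good, that good has price $0$ and the prices are normalized. If it uses none, every agent already holds a full unit of $H_i$. In that case we output zero prices instead and have an exact equilibrium.

A satiated agent has utility $1$ and spends at most $aR<1$. Any other agent spends at most $b_i+q_iz_i\le1$.

\medskip\noindent\textbf{Optimality.} Fix an unsatiated agent $i$. Put $h=\min(1,1/P_i)$ and $\Delta=a-q_i/\hat P_i$.

We first show that $y_i\ge h(1-q_iz_i)-O(\eta^3)$. If $b_i=1-q_iz_i$, this follows from \eqref{eq:y}. Otherwise $i$ is poor and did not spend all her money in the auction. Then her main buyer stayed to the end, so $\hat P_i=R/a$ and $h=O(\eta^3)$.

If $z_i>0$, then $\Delta\ge0$. This follows from \eqref{eq:cs}, or from the fact that a side buyer leaves no later than the main buyer. Using $h\le1/(\lambda\hat P_i)$ and $a\le\eta^2$, we conclude that
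\[
y_i+az_i\ge h+z_i\Delta_+-O(\eta^3).
\]

Every good of $L_i$ has final price at least $(1-5\eta)q_i$. If $i$ has a side buyer, this holds because all reference prices in $L_i$ are at least $q_i$. Otherwise it holds because $q_i\le\eta/(1-\eta)$ and goods outside $Z$ cost at least $\lambda\eta$. Since $P_i\le\hat P_i$, Lemma~\ref{lem:val} gives
\[
\val_p(i)\le h+(1-h)\Delta_++O(\eta^3).
\]
The error is therefore $O(\eta^3)$ whenever $\Delta\le a\eta$ or $z_i\ge1-h-O(\eta)$. There are three cases.
\begin{enumerate}
\item Agent $i$ took part in Step 3. If $\Delta>0$, then \eqref{eq:cs} gives $z_i=c_i$. Either $h=1$ or $h\ge1/\hat P_i$, so $c_i\ge1-h-O(\eta)$.
\item Agent $i$ is rich and $L_i\cap Z=\emptyset$. Then $\Delta\le a-\eta/R=a\eta$.
\item Agent $i$ has a side buyer. Let her main buyer leave at time $t\ge q_i$. If $t=q_i$, then $\hat P_i\le t/(a(1-\eta))$, so $\Delta\le a\eta$. If $t>q_i$, the side buyer spent all its money on $L_i$, so $z_i=\min(\kappa,1/q_i)$. We are done if $z_i=\kappa$. Otherwise $q_i>1$ and her utility is at least $a/q_i$. Since $P_i\ge\lambda q_i/a$, the second bound of Lemma~\ref{lem:val} gives $\val_p(i)\le(1+O(\eta))a/q_i$.
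\end{enumerate}
In every case the error is $O(\eta^3)=O(a^{3/2})$. This proves part 1 of Theorem~\ref{thm:main}. \qed

\section{Hardness Without Prices}\label{sec:free}

We prove Theorem~\ref{thm:free}. Fix $a$ and $k$ as in the proof of part 2 of Theorem~\ref{thm:main}. Let $M$ be the market of Section~\ref{sec:hard}, and write $\eps_0$ for the tolerance used there. Constants may now depend on $a$.

Rescale $M$ to have total mass $1$. Every type and every gadget then has mass $\Theta(1/N)$. In a relaxed equilibrium, the allowed mass and spending of outside and exempt agents becomes a constant $c_0>0$. We choose a small constant $\zeta$, then a large integer $\ell$, and then a small constant $\eps$.

\subsection{Construction}

Add a good $G$ with supply $\zeta^2$ and utility $1$ to every agent. Add a \emph{hub} type of mass $\zeta$ that values only $G$.

For each type $i$ of $M$, form a \emph{path} of types $(i,t)$ with $t\in\{0,1/\ell,\dots,1\}$. Type $(i,t)$ has utility $tu_{ij}/2$ for each old good $j$. Type $(i,0)$ is the hub. Type $(i,1)$ replaces $i$ and has mass $m_i$. Each intermediate type has mass $\zeta m_i/\ell$.

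Balance the supply with another dummy good. The total mass is at most $2$, and each agent has at most four utility values.

\subsection{Proof of Correctness}

Take an $\eps$-envy-free and $\eps$-efficient allocation of the market of copies, and average the bundles within each type. The result $x$ is $\eps$-envy-free. It is $2\eps$-efficient, because copies of one type have utilities within $\eps$ of each other. Below, $h$ ranges over the types of the new market and $U_h$ is the utility function of $h$.

\medskip\noindent\textbf{Recovering prices.}
By the minimax theorem, there are weights $\lambda_h\ge0$ with $\sum_hm_h\lambda_h=1$ such that no allocation improves $\sum_hm_h\lambda_hU_h$ by more than $2\eps$. Take normalized dual prices $p$ for this weighted assignment problem. Both $\lambda$ and $p$ can be found by linear programming. Put $b_h=p\cdot x_h$. Duality gives numbers $r_h\ge0$ with $\sum_hm_hr_h\le2\eps$ such that, for every bundle $y$,
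\begin{equation}\label{eq:regret}
\lambda_h\big(U_h(y)-U_h(x_h)\big)\le p\cdot y-b_h+r_h .
\end{equation}

The hub's bundle contains at most $\zeta$ of $G$. By envy-freeness, every bundle contains at most $\zeta+\eps$ of $G$, so $U_h(x_h)\le3/4$. Taking $y$ to be a unit of $G$ in \eqref{eq:regret} gives $\lambda_h\le4(p_G+r_h)$. Summing with weights $m_h$ gives $p_G\ge1/9$.

Divide $\lambda$, $p$, $b$ and $r$ by $p_G$. Applying \eqref{eq:regret} also to a free good, we now have
\begin{equation}\label{eq:bounds}
p_G=1,\qquad \sum_hm_hr_h\le18\eps,\qquad \lambda_h\le4+4r_h,\qquad b_h\le\lambda_h+r_h .
\end{equation}
Let $b$ be the hub's spending. Some bundle contains at least $\zeta^2/2$ of $G$, so envy-freeness gives $b\ge\zeta^2/2-\eps\ge\zeta^2/3$.

\medskip\noindent\textbf{Equalizing budgets.}
Call a path \emph{good} if all its types have $r_h\le\sqrt\eps$. The hub satisfies this bound, since its $r_h$ is at most $18\eps/\zeta$. By \eqref{eq:bounds}, the old types with bad paths have total mass at most $18\ell\sqrt\eps/\zeta$.

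Fix the good path of a type $i$, and index its types by $t$. All its weights are at most $5$. For $t'=t+1/\ell$, let
\[
D_t=\big[U_t(x_t)-U_t(x_{t'})\big]+\big[U_{t'}(x_{t'})-U_{t'}(x_t)\big]=\frac{u_i(x_{t'})-u_i(x_t)}{2\ell}.
\]
Each bracket is at least $-\eps$. So each is at most $D_t+2\eps$, and this quantity is nonnegative. Apply \eqref{eq:regret} to each of the two types with the other's bundle. This gives
\[
|b_{t'}-b_t|\le5(D_t+2\eps)+\sqrt\eps .
\]
The $D_t$ telescope to at most $1/(2\ell)$. Hence, for small $\eps$, every type on a good path spends $b\pm3/\ell$.

\medskip\noindent\textbf{Obtaining a relaxed equilibrium.}
Use the prices $p/b$. Let $h=(i,1)$ lie on a good path. Its bundle costs at most $1+9/(\ell\zeta^2)$. For large $\ell$, \eqref{eq:bounds} gives $\lambda_h\ge b_h-r_h\ge b/2$. So by \eqref{eq:regret}, every bundle $y$ with $p\cdot y\le b$ has $U_h(y)\le U_h(x_h)+24/(\ell\zeta^2)$. In the utilities of $M$, for which $G$ is worthless, this says
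\[
u_i(y)\le u_i(x_h)+\frac{48}{\ell\zeta^2}+2(\zeta+\eps).
\]
By our order of choosing constants, type $i$ is $\eps_0$-optimal.

Declare a gadget exempt if it contains a type with a bad path. Treat the hub and the intermediate types as outside agents. The hub and the intermediate types of good paths have mass at most $2\zeta$, and spend at most $4\zeta$ at prices $p/b$. The remaining outside and exempt agents have mass $O(\ell\sqrt\eps/\zeta)$. By \eqref{eq:bounds}, their spending at prices $p/b$ is $O(\ell\sqrt\eps/\zeta^3)$.

The total mass and the total spending are thus both below $c_0$, and we have a relaxed equilibrium. Proposition~\ref{prop:main}, Lemma~\ref{lem:network} and Theorem~\ref{thm:pcp} complete the proof. \qed

\section{Discussion}

For utilities in $\{0,a,1\}$, the boundary between tractable and PPAD-hard errors is $a^{3/2+o(1)}$ as $a\to0$. Moreover, hardness at constant error already holds for the two properties that motivate the scheme.

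We have not determined the optimal constant error for general utilities. It lies between a positive constant that depends on $\gamma$ in Theorem~\ref{thm:pcp} and the bound $0.0755211$ of \cite{lty}. For three values, it remains open whether a logarithmic loss in Theorem~\ref{thm:main} is necessary, and what the exponent is as $a\to1$.

\end{document}
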